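\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\title{Subshifts of finite type whose unique measure of maximal entropy is $K$ but not Bernoulli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoffman used domino tilings to build a subshift of finite type with many measures of maximal entropy, one of which has completely positive entropy and is not Bernoulli. He asked whether this can happen when the measure of maximal entropy is unique. We show that it can. In every dimension $d\ge2$ we construct infinitely many topologically mixing subshifts of finite type, all with the same entropy, whose measures of maximal entropy are unique, fully supported, of completely positive entropy, not Bernoulli, and pairwise non-isomorphic.
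\end{abstract}

\section{Introduction}

Let $A$ be a finite alphabet, and let $\Z^d$ act on $A^{\Z^d}$ by $(\sigma^vz)(w)=z(v+w)$. A {\bf subshift of finite type} is the set $Z$ of configurations that avoid all translates of finitely many finite patterns. Put $B_n=[-n,n]^d\cap\Z^d$. The {\bf topological entropy} of $Z$ is
$$h(Z)=\lim_{n\to\infty}\frac{\log \#\{z|_{B_n}:z\in Z\}}{|B_n|}.$$
Logarithms are to base 2. An invariant probability measure with entropy $h(Z)$ is a {\bf measure of maximal entropy}, and there is always at least one. An invariant measure has {\bf completely positive entropy}, or is $K$, if it has no nontrivial factor of entropy zero.

For $d=1$, a topologically mixing subshift of finite type has exactly one measure of maximal entropy \cite{parry}, and that measure is Bernoulli \cite{fo}. For $d\ge2$ much more can happen. Ledrappier found an example that is mixing but not mixing of all orders \cite{L}, and Burton and Steif showed that strong irreducibility does not force uniqueness \cite{bs}. Hoffman constructed a Markov random field which is $K$ but not Bernoulli \cite{h99}, and then a family of non-isomorphic ones \cite{h04}.

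The work closest to ours is \cite{hoffman}. There Hoffman colors the level sets of a tilted domino height function, in the spirit of Kalikow's $T,T^{-1}$ process \cite{kalikow}. He obtains a $\Z^2$ subshift of finite type with a measure of maximal entropy which is $K$ but not Bernoulli. The colors carry no entropy, so changing their law produces other measures of maximal entropy, some of them Bernoulli. He asked for an example in which the measure is unique, and predicted that one exists. We prove this in the following stronger form.

\begin{theorem}\label{main}
For every $d\ge2$ there are $\Z^d$ subshifts of finite type $Z_3,Z_4,\dots$, all with the same positive topological entropy, such that for every $M\ge3$:
\begin{enumerate}
\item $Z_M$ is topologically mixing and has exactly one measure of maximal entropy $\rho_M$, which has full support;
\item $\rho_M$ has trivial full tail and completely positive entropy;
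\item $(Z_M,\rho_M)$ is not isomorphic to a Bernoulli shift;
\item if $M'>M$ then $(Z_{M'},\rho_{M'})$ is not a measurable factor of $(Z_M,\rho_M)$. In particular no two of these systems are isomorphic.
\end{enumerate}
\end{theorem}

There are only countably many subshifts of finite type, so the family cannot be made larger in cardinality. We know of no earlier answer to Hoffman's question. Uniqueness and the Bernoulli property are also the subject of a recent preprint of Austin \cite{austin26}, whose text we have not been able to consult.

We take two ideas from \cite{hoffman}: reading a scenery at positions given by a tilted height function, and using the cycles in a union of two tilings to randomize those positions. We add three things. The first is a two dimensional scenery whose local rules force each row to carry independent fair bits. The second is a classification of all measures of maximal entropy, valid for any scenery of finite type and zero entropy (Theorems \ref{mme} and \ref{tail}). The third is an isomorphism invariant which measures the information shared by distant rows. It replaces the $\bar f$ argument of \cite{hoffman} and takes the value $M$ on $Z_M$.

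Section \ref{domino} collects what we need about dominoes. Section \ref{scenery} builds the scenery, and Section \ref{process} deforms it by two height functions. Section \ref{sft} shows that the result has finite type. Section \ref{entropy} finds its measures of maximal entropy, and Section \ref{cpe} proves completely positive entropy. Section \ref{notb} computes the invariant and finishes the proof of Theorem \ref{main}.

One question remains open to us. Our subshifts are not strongly irreducible. Can a strongly irreducible subshift of finite type have a unique measure of maximal entropy which is $K$ but not Bernoulli?

\section{Domino tilings and height functions}\label{domino}

We start with some general facts. Throughout, $|v|$ is the sup norm of a vector. Write $z\sim z'$ if two points of a subshift of finite type $Z$ differ at finitely many sites. In that case, for large $n$, interchanging the patterns $z|_{B_n}$ and $z'|_{B_n}$ on $B_n$ (and fixing the points that show neither) is a homeomorphism of $Z$. These maps generate a countable group $\Gamma(Z)$ whose orbits are the classes of $\sim$. We call a probability measure {\bf uniform} if it is $\Gamma(Z)$-invariant.

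A {\bf rearrangement} is a Borel bijection $\psi:Z\to Z$ with $\psi(z)\sim z$ for all $z$. It agrees with an element of $\Gamma(Z)$ on each piece of a countable Borel partition, so it preserves every uniform measure.

The {\bf full tail}, or simply the tail, is the intersection over $n$ of the $\sigma$-algebras generated by the coordinates outside $B_n$. It consists of the Borel unions of $\sim$ classes. Thus a uniform measure has trivial tail exactly when it is ergodic for $\Gamma(Z)$.

\begin{theorem}[Lanford and Ruelle \cite{lr}; see also \cite{mey}]\label{lr}
Every measure of maximal entropy of a subshift of finite type is uniform.
\end{theorem}

\begin{lemma}\label{product}
Let $\lambda_i$ be uniform measures with trivial tail on subshifts of finite type $W_i$, where $i$ runs over a finite or countable set. Let $\Gamma$ be the group generated by the $\Gamma(W_i)$, each acting on its own coordinate of $\prod W_i$. Then $\prod\lambda_i$ is the only $\Gamma$-invariant probability measure with marginals $\lambda_i$, and it is $\Gamma$-ergodic.
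\end{lemma}

\begin{proof}
Let $\lambda$ be such a measure, and let $C$ be an event depending on the coordinates other than $i$. The measure $\lambda(\{z_i\in\cdot\}\cap C)$ is $\Gamma(W_i)$-invariant and at most $\lambda_i$, so it is a multiple of $\lambda_i$. Hence each coordinate is independent of the rest, and $\lambda=\prod\lambda_i$.

Now condition $\prod\lambda_i$ on a $\Gamma$-invariant set of positive measure. The $i$th marginal of the result is invariant and absolutely continuous with respect to $\lambda_i$, so it equals $\lambda_i$. By the first part the set has measure one.
\end{proof}

Let $D$ be the space of {\bf domino tilings} of the plane with corners in $\Z^2$. We view a tiling as a perfect matching of the centers of the unit squares. The union of two tilings then consists of disjoint doubled edges, cycles and infinite paths. We use three published results.

\begin{theorem}[\cite{bp}; see also \cite{sheffield} for uniqueness]\label{bp}
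The translation action on $D$ has a unique measure of maximal entropy $\mu$, and $\mu$ is Bernoulli.
\end{theorem}

\begin{theorem}[\cite{dhs}]\label{dhs}
A stationary Markov random field with completely positive entropy has trivial full tail.
\end{theorem}

\begin{theorem}[\cite{kos}]\label{kos}
For $\mu\times\mu$ almost every $(x,\xi)$, infinitely many cycles of $x\cup\xi$ surround the origin.
\end{theorem}

The last statement is \cite[Theorem 4.8]{kos} applied to $\mu$, which is a liquid phase by \cite[Theorem 4.1]{kos}. By Theorem \ref{lr}, $\mu$ is a Markov random field, so Theorem \ref{dhs} shows that its tail is trivial.

Let $T^v$ denote the shift of a tiling by $2v$. Taking $2\times2$ blocks as symbols makes $(D,T)$ a subshift of finite type. Put
$$X=D\times D,\qquad \mu_2=\mu\times\mu,$$
with $T$ acting on both coordinates.

\begin{lemma}\label{base}
The measure $\mu_2$ is the only measure of maximal entropy of $(X,T)$. It is Bernoulli and uniform, and it has trivial tail.
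\end{lemma}

\begin{proof}
The restriction of a Bernoulli action to a subgroup of finite index is Bernoulli, so $\mu$ and $\mu_2$ are Bernoulli for $T$. Suppose $\mu'$ has maximal entropy for $(D,T)$. The average of its four translates has maximal entropy for the full translation action, so it equals $\mu$. Then $\mu'\le4\mu$, and ergodicity gives $\mu'=\mu$. By subadditivity of entropy, both marginals of a measure of maximal entropy on $X$ are therefore $\mu$. Theorem \ref{lr} and Lemma \ref{product} give the rest.
\end{proof}

Color the unit squares as a checkerboard. A {\bf height function} is a map $h:\Z^2\to\Z$ with $h(0)\in4\Z$ whose increment is $1$ or $-3$ along each edge that has a black square on its left. The edges with increment $-3$ bisect the dominoes of a tiling. Each tiling $x$ arises in this way from a unique $h_x$ with $h_x(0)=0$. Any two height functions are congruent mod 4, so their pointwise maximum and minimum are again height functions.

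Over two consecutive collinear edges $h_x$ changes by $0$ or $\pm4$. Hence $\eta_x(v)=h_x(2v)/4$ is an integer, and
\begin{equation}\label{eta}
|\eta_x(v)-\eta_x(w)|\le2|v-w|,\qquad \eta_x(v+w)=\eta_x(v)+\eta_{T^vx}(w).
\end{equation}
The next lemma is standard.

\begin{lemma}\label{flat}
For $\mu$ almost every $x$ we have $h_x(v)=o(|v|)$. The measure $\mu$ has full support in $D$.
\end{lemma}

\begin{proof}
Rotation by $\pi$ about the origin preserves the checkerboard, and it preserves $\mu$ by uniqueness. So $\E\eta(-w)=\E\eta(w)$. By \eqref{eta} we also have $\E\eta(-w)=-\E\eta(w)$, so both vanish. The ergodic theorem gives $\eta_x(nw)=o(n)$ almost surely, for every $w$. Fix $k$. Each $v$ is within $n=\lceil|v|/k\rceil$ of a point $nw$ with $w\in B_k$. Thus $\limsup|\eta_x(v)|/|v|\le2/k$, which proves the first claim.

There are four tilings in which all dominoes point the same way from white to black. Their height functions are $\pm2v_1+O(1)$ and $\pm2v_2+O(1)$. Let $g^+$ be their maximum and $g^-$ their minimum, so that $g^\pm(v)=\pm2|v|+O(1)$. Given $x\in D$ and $n$, take $K\in4\Z$ so large that
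$$h^+=\max(h_x,g^+-K)\quad\text{and}\quad h^-=\min(h_x,g^-+K)$$
both equal $h_x$ on $B_n$. For almost every $\xi$, the height function $\max(h^-,\min(h^+,h_\xi))$ equals $h_x$ on $B_n$ and equals $h_\xi$ outside a finite set. So the countably many $\Gamma(D)$-images of the cylinder $\{x':h_{x'}=h_x\text{ on }B_n\}$ cover almost all of $D$. That cylinder must have positive measure.
\end{proof}

\section{The scenery}\label{scenery}

In this section we build a uniquely ergodic subshift of finite type with zero entropy in which every row carries independent fair bits. It has two layers. The first is a variant of Robinson's tiling, and Lemma \ref{address} is proved by Robinson's argument \cite{robinson}.

Let $\Z_2$ be the 2-adic integers, and write $s_0,s_1,\dots$ for the binary digits of $s\in\Z_2$. The {\bf level} $\ell(t)$ of $t\ne0$ is the least $k$ with $t_k=1$. For $k=\ell(t)$ define the label
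$$E(s,t)=(k\bmod2,\ t_{k+1},\ s_k,\ s_{k+1}).$$
We call its entries the {\bf parity}, {\bf sign}, {\bf arrow} and {\bf tag}. Arrow $1$ points east or north, and arrow $0$ points west or south. For $s,t\ne0$, the tile $\tau(s,t)$ labels the four edges at a site of $\Z^2$ by
$$\text{west: }E(s-1,t),\quad\text{east: }E(s,t),\quad\text{south: }E(t-1,s),\quad\text{north: }E(t,s).$$
There are finitely many tiles. The map $\tau$ is locally constant, and $\tau(4s,4t)=\tau(s,t)$.

A {\bf tiling} places a tile at each site so that neighbors agree on their common edge. Opposite edges of a tile have the same parity and sign, so each row and each column of a tiling has a parity and a sign. Comparing the digits of $s-1$ and $s$ shows that there are three kinds of tile.
\begin{itemize}
\item If $\ell(s)=\ell(t)$ the tile is a {\bf cross}. All four arrows point out, and the row and column have the same parity. Both horizontal tags equal the sign of the column, and both vertical tags equal the sign of the row.
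\item If $\ell(s)>\ell(t)$ the tile is a {\bf vertical arm}. Both horizontal arrows point in, and the north and south labels are equal. The west and east tags are $(0,1)$ if $\ell(s)=\ell(t)+1$ and $(1,0)$ otherwise. In the first case the row and column have opposite parities, and the vertical arrow equals the sign of the row.
\item If $\ell(s)<\ell(t)$ the tile is a {\bf horizontal arm}, described symmetrically.
\end{itemize}

\begin{definition}
A point of $Q$ is a tiling together with a counter in $(\Z/2\Z)^2$ at each site. The counter increases by $e_i$ with a step in direction $e_i$, and every site with counter $(1,1)$ holds a cross of parity $0$.
\end{definition}

These rules are local. For $s,t\in\Z_2\setminus\Z$ we get a point $q_{s,t}\in Q$ by giving the site $(i,j)$ the tile $\tau(s+i,t+j)$ and the counter $(s+i,t+j)\bmod2$.

\begin{lemma}\label{address}
Each $q\in Q$ has a unique {\bf address} $(s,t)\in\Z_2^2$ such that for all $(i,j)$:
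\begin{enumerate}
\item the counter at $(i,j)$ is $(s+i,t+j)\bmod2$;
\item the east edge of $(i,j)$ has label $E(s+i,t+j)$ if $t+j\ne0$;
\item the north edge of $(i,j)$ has label $E(t+j,s+i)$ if $s+i\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a tiling $p$-good if every site with two odd coordinates holds a cross of parity $p$. In such a tiling, a site $(i,j)$ with $i$ even and $j$ odd has both horizontal arrows pointing in, so it is a vertical arm. Its horizontal tags differ, so the signs of the odd columns alternate. The symmetric statements hold for rows.

After adding a vector in $\{0,2\}^2$ to the coordinates, each odd column $i$ has sign $i_1$ and each odd row $j$ has sign $j_1$. Every edge of an odd row touches a cross. It follows that for $j$ odd the east edge of $(i,j)$ has label $(p,j_1,i_0,i_1)$, and symmetrically for odd columns.

Now let $i\equiv j\equiv2\pmod4$. The vertical arms at $(i,j\pm1)$ have horizontal tags $(0,1)$. So column $i$ has parity $1-p$, the arrow above $(i,j)$ is $(j+1)_1=1$, and the arrow below is $(j-1)_1=0$. Both arrows point out, so $(i,j)$ is a cross of parity $1-p$. Labels on even rows and columns pass unchanged through the arms between sites of $2\Z^2$. Hence the tiles on $2\Z^2$, rescaled, form a $(1-p)$-good tiling.

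Add a vector in $\{0,1\}^2$ to the coordinates so that they agree with the counters mod 2. Then $q$ is $0$-good, and we can iterate the argument. Stage $k\ge0$ adds a vector in $\{0,2^{k+1}\}^2$ to the original coordinates, and shows that the lines of level $k$ carry the labels given by $E$. These labels depend only on the coordinates mod $2^{k+2}$, so later stages do not disturb them. The 2-adic sum of all the added vectors is an address.

Two addresses agree mod 2 by (1). If they agree mod $2^{k+1}$, then the signs of the lines of level $k$ make them agree mod $2^{k+2}$. This gives uniqueness, and it also shows that the address is continuous in $q$.
\end{proof}

\begin{lemma}\label{Q}
The subshift $Q$ has a unique invariant probability measure $\kappa$, and $\kappa$ has full support. The number of patterns of $Q$ on $B_L$ is $O(L^2)$.
\end{lemma}

\begin{proof}
Shifting $q$ by $v$ adds $v$ to its address. So under any invariant measure the address has the Haar distribution, and almost surely $s,t\notin\Z$. In that case Lemma \ref{address} gives $q=q_{s,t}$. This proves uniqueness.

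Let $q\in Q$ have address $(s,t)$, and let $k$ be least with $2^{k-1}>L$. Choose $w\in B_{2^{k-1}}$, depending only on $(s,t)\bmod 2^k$, with $(s^*,t^*)=(s,t)+w\equiv0\pmod{2^k}$. The square $w+B_{2^k-1}$ contains $B_L$. Its rows and columns that miss $w$ have level less than $k$, so their labels are determined by the address mod $2^{k+1}$. Within the square, each site other than $w$ on the row of $w$ has both vertical arrows pointing in. It is therefore a horizontal arm and passes its horizontal label on. The same holds for the column of $w$. So $q|_{B_L}$ is determined by the address mod $2^{k+1}$ and the tile at $w$. This gives the count.

For full support it is enough to find nonzero $s',t'$ such that $(s',t')\equiv(s^*,t^*)\pmod{2^{k+1}}$ and $\tau(s',t')$ is the tile at $w$. Indeed, the set of such pairs is open, and for almost all of them the point with address $(s',t')-w$ agrees with $q$ on $B_L$. Write the tile at $w$ as $\tau(s'',t'')$. There are three cases, up to symmetry.
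\begin{itemize}
\item If $s^*$ and $t^*$ both have level $k$, take $(s',t')=(s^*,t^*)$.
\item If both are divisible by $2^{k+1}$, multiply $(s'',t'')$ by a large power of 4.
\item If $2^{k+1}$ divides $s^*$ and $\ell(t^*)=k$, then the horizontal edges at $w$ point in and have parity $k\bmod2$. So $\ell(s'')>\ell(t'')$ and $\ell(t'')\equiv k\pmod2$. Multiply or divide $(s'',t'')$ by the power of 4 that gives the second coordinate level $k$.\qedhere
\end{itemize}
\end{proof}

The second layer consists of bits. For $q\in Q$ let $m\in\F_2^\Z$ be its sequence of column signs. Define affine bijections of $\F_2^\Z$ by
$$A_0=A_3=\text{identity},\qquad (A_1\beta)(i)=\beta(i+1),\qquad A_2\beta=\beta+m.$$
A row has {\bf type} 2 if its parity is 1. A row of parity 0 has type 1 if its sign is 0, and type 3 if its sign is 1. In $q_{s,t}$ the type of row $j$ is the lowest nonzero digit of $t+j$ in base 4.

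\begin{definition}
The {\bf scenery} $Y_*$ is the set of $(q,b)\in Q\times\F_2^{\Z^2}$ whose rows $b_j=b(\cdot,j)$ satisfy $b_j=A_cA_{c-1}^{-1}b_{j-1}$, where $c$ is the type of row $j$. Explicitly,
$$b(i,j)=\begin{cases}b(i+1,j-1)&c=1,\\ b(i-1,j-1)+m(i)&c=2,\\ b(i,j-1)+m(i)&c=3.\end{cases}$$
\end{definition}

This is a subshift of finite type, and $(q,b)\mapsto(q,b_0)$ is a homeomorphism from $Y_*$ onto $Q\times\F_2^\Z$. Let $\nu_*$ correspond to the product of $\kappa$ with Haar measure. It has full support. It is invariant because each shift acts on $b_0$ by an affine bijection depending on $q$.

Following the rule back to row 0 gives
\begin{equation}\label{wire}
b(i,j)=b_0(\omega(i,j))+\theta(i,j),\qquad \omega(i,j)=i+a_j,
\end{equation}
where $a_0=0$ and $|a_j-a_{j-1}|\le1$, and where $a_j$ and $\theta(i,j)$ depend only on $q|_{B_{|i|+|j|}}$. By Lemma \ref{Q}, $Y_*$ has $O(L^22^{4L})$ patterns on $B_L$. So $h(Y_*)=0$.

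\begin{theorem}\label{ue}
The measure $\nu_*$ is the only invariant probability measure on $Y_*$.
\end{theorem}

The proof follows Furstenberg's method for group extensions \cite{furst}. The digit product in it is a noncommutative form of Keane's generalized Morse sequences \cite{keane}.

\begin{proof}
Let $\nu$ be invariant. It projects to $\kappa$. Fix a finite nonempty $F\subset\Z$, and put
$$\chi(\beta)=(-1)^{\sum_{i\in F}\beta(i)},\qquad g(s,t)=\E_\nu\big(\chi(b_0)\mid q=q_{s,t}\big).$$
It suffices to show that $g=0$ almost everywhere. By invariance, the conditional expectation of $\chi(b_j)$ is $g(s,t+j)$.

In $q_{s,t}$ we have $m(i)=\epsilon(s+i)$, where $\epsilon(s)=s_{\ell(s)+1}$. The function $\epsilon$ is locally constant away from $0$ and takes both values in every neighborhood of $0$. Let $\epsilon_F(s)=\sum_{i\in F}\epsilon(s+i)\in\F_2$. Near a point of $-F$, all but one of its terms are constant. So $\epsilon_F=1$ on some residue class $U$ modulo a power $2^p$.

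Write $t=\sum c_i4^i$ in base 4, and let $N_k=\#\{i<k:c_i=1\}$. Suppose $c_k=0$, and set $j_0=-\sum_{i<k}c_i4^i$, so that $4^{k+1}$ divides $t+j_0$. We claim that if $0\le n<4^{k+1}$ has base 4 digits $n_0,\dots,n_k$, then
$$b_{j_0+n}=A_{n_0}A_{n_1}\cdots A_{n_k}b_{j_0}.$$
Passing from $n-1$ to $n$ changes the low digits from $3,\dots,3,c-1$ to $0,\dots,0,c$, where $c$ is the type of row $j_0+n$. This multiplies the product on the left by $A_cA_{c-1}^{-1}$, so the claim follows by induction.

Put $\Pi=A_{c_0}\cdots A_{c_{k-1}}$. Its linear part is $A_1^{N_k}$. The claim gives $b_0=\Pi b_{j_0}$ and $b_{2\cdot4^k}=\Pi A_2b_{j_0}$, so
$$b_{2\cdot4^k}=b_0+A_1^{N_k}m,\qquad \chi(b_{2\cdot4^k})=(-1)^{\epsilon_F(s+N_k)}\chi(b_0).$$
Thus $g(s,t+2\cdot4^k)=-g(s,t)$ almost everywhere on $C_k=\{c_k=0,\ s+N_k\in U\}$. Since translation is continuous in $L^1(\Z_2^2)$,
$$2\int_{C_k}|g|\le\int|g(s,t+2\cdot4^k)-g(s,t)|\,ds\,dt\longrightarrow0.$$

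On the other hand, condition on $s$ and on finitely many digits of $t$. For large $k$, $N_k$ is then a constant plus a binomial variable, and it becomes equidistributed mod $2^p$. It is also independent of $c_k$. So the conditional probability of $C_k$ tends to $2^{-p}/4$. Approximating $|g|$ in $L^1$ by functions of $s$ and finitely many digits gives $\int_{C_k}|g|\to2^{-p-2}\int|g|$. Hence $g=0$.
\end{proof}

\section{The deformed scenery process}\label{process}

Fix an integer $M\ge3$ and a nonempty $\Z^2$ subshift of finite type $Y$. For $x=(x^1,x^2)\in X$ define $\Phi_x:\Z^2\to\Z^2$ by
$$\Phi_x(v)=Mv+\big(\eta_{x^1}(v),\eta_{x^2}(v)\big).$$
By \eqref{eta}, the formula
$$S^v(x,y)=\big(T^vx,\sigma^{\Phi_x(v)}y\big)$$
defines a continuous action of $\Z^2$ on $X\times Y$. We call it the {\bf deformed scenery process}. It preserves $\mu_2\times\nu$ for every invariant measure $\nu$ on $Y$.

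\begin{lemma}\label{net}
For all $x\in X$ and $v,w\in\Z^2$,
$$|v-w|\le|\Phi_x(v)-\Phi_x(w)|\le(M+2)|v-w|.$$
Every $p\in\Z^2$ is within distance $3M$ of $\Phi_x(\Z^2)$.
\end{lemma}

\begin{proof}
The inequalities follow from \eqref{eta}. Choose $v$ minimizing $r=|p-\Phi_x(v)|$, and then $w$ with $|Mw-(p-\Phi_x(v))|\le M/2$. We have $|w|\le r/3+1/2$, so
$$r\le|p-\Phi_x(v+w)|\le M/2+2|w|\le M/2+2r/3+1.$$
Hence $r\le3M/2+3\le3M$.
\end{proof}

If $x\sim x'$, then $\Phi_x(v)-\Phi_{x'}(v)$ is constant outside a large box. Denote this constant by $c(x,x')\in\Z^2$. The next lemma gives both uniqueness and completely positive entropy. Its proof uses the exchange of two tilings along a cycle, as in \cite{sheffield} and \cite{hoffman}.

\begin{lemma}\label{key}
Let $\Z^2$ act by homeomorphisms on a separable metric space $W$. Let $f:X\to W$ be measurable, and suppose that for each $\gamma\in\Gamma(X)$
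$$f(\gamma x)=c(x,\gamma x)\cdot f(x)\qquad\text{for $\mu_2$ almost every $x$}.$$
Then $f$ is almost everywhere equal to a single point of $W$, and $\Z^2$ fixes that point.
\end{lemma}

\begin{proof}
Since $\Gamma(X)$ is countable, almost every $x$ satisfies $f(x')=c(x,x')\cdot f(x)$ for all $x'\sim x$.

Define $\psi_n:D^3\to D^3$ as follows. Given $(x^1,x^2,\xi)$, let $C$ be the innermost cycle of $x^1\cup\xi$ whose interior contains $[-n,n]^2$, and exchange the dominoes of $x^1$ and $\xi$ along $C$. If there is no such cycle, do nothing. The union $x^1\cup\xi$ is unchanged, so $\psi_n$ is an involution, and hence a rearrangement. By Theorem \ref{lr} it preserves $\mu^3$.

Give $(x,\xi)$ the law $\mu^3$, and let $x_n\in X$ consist of the first two coordinates of $\psi_n(x,\xi)$. Then $x_n$ has law $\mu_2$, and the distance from $x_n$ to $x$ tends to zero uniformly. By Lusin's theorem, $f$ is uniformly continuous on a compact set of measure at least $1-\delta$. That set contains both $x$ and $x_n$ with probability at least $1-2\delta$. Hence $f(x_n)\to f(x)$ in probability.

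Only finitely many cycles meet $[-n,n]^2$, so by Theorem \ref{kos} the cycle $C$ exists almost surely. The exchange alters the increments of $h_{x^1}$ only on the edges that cross $C$, and it alters those by $\pm4$. So it leaves $h_{x^1}$ unchanged inside $C$ and adds a constant $\pm4$ outside. Thus $c(x,x_n)=\pm e_1$, and
$$f(x_n)\in\{e_1\cdot f(x),\ (-e_1)\cdot f(x)\}.$$
Passing to an almost surely convergent subsequence, we find that $f(x)$ is one of these two points. In either case $e_1$ fixes $f(x)$.

The same argument with $x^2$ shows that $e_2$ fixes $f(x)$ almost surely. So $f$ is $\Gamma(X)$-invariant, and by Lemma \ref{base} it is constant.
\end{proof}

\section{The subshift of finite type}\label{sft}

Suppose the forbidden patterns of $Y$ are defined on $B_{r_0}$, and let $R=r_0+3M$.

\begin{definition}
A point of $Z_M(Y)$ assigns to each $v\in\Z^2$ a pair $(x(v),\pi_v)$. Here $x(v)$ is a symbol of $X$, and $\pi_v$ is a pattern on $B_R$ that occurs in $Y$. The rules are:
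\begin{enumerate}
\item $x\in X$;
\item if $|v-w|\le2R$ and $p,p'\in B_R$ satisfy $\Phi_x(v)+p=\Phi_x(w)+p'$, then $\pi_v(p)=\pi_w(p')$.
\end{enumerate}
\end{definition}

The difference $\Phi_x(v)-\Phi_x(w)$ can be read from $x$ along any lattice path from $w$ to $v$. So both rules are local, and $Z_M(Y)$ has finite type.

\begin{lemma}\label{same}
The map $\Theta(x,y)(v)=\big(x(v),(\sigma^{\Phi_x(v)}y)|_{B_R}\big)$ is a topological conjugacy from $(X\times Y,S)$ onto $Z_M(Y)$.
\end{lemma}

\begin{proof}
The map is continuous and equivariant, and its values satisfy the rules. By Lemma \ref{net} the windows $\Phi_x(v)+B_R$ cover $\Z^2$, so it is injective.

Now take a point of $Z_M(Y)$. If the windows of $v$ and $w$ meet, then $|v-w|\le|\Phi_x(v)-\Phi_x(w)|\le2R$. So by rule (2), setting $y(\Phi_x(v)+p)=\pi_v(p)$ defines $y$ consistently on all of $\Z^2$. By Lemma \ref{net}, every translate of $B_{r_0}$ lies in a single window. Hence $y\in Y$, and the given point is $\Theta(x,y)$.
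\end{proof}

From now on we identify the two spaces. For $x\sim x'$ we have $\Phi_{x'}(v)+c(x,x')=\Phi_x(v)$ for all but finitely many $v$. Therefore
\begin{equation}\label{lift}
(x,y)\sim\big(x',\sigma^{c(x,x')}y\big)\quad\text{in }Z_M(Y).
\end{equation}

\section{Entropy}\label{entropy}

\begin{theorem}\label{mme}
Suppose $h(Y)=0$. Then $h(Z_M(Y))=h(X)$. The measures of maximal entropy of $Z_M(Y)$ are exactly the products $\mu_2\times\nu$, where $\nu$ is an invariant probability measure on $Y$.
\end{theorem}

\begin{proof}
The pattern $\Theta(x,y)|_{B_n}$ determines $x|_{B_n}$. It is in turn determined by $x|_{B_{n+1}}$ and $y|_{B_{(M+2)n+R}}$, and the latter takes $2^{o(n^2)}$ values. So every invariant measure on $Z_M(Y)$ has the same entropy as its projection to $X$. By Lemma \ref{base}, the measures of maximal entropy are the invariant measures that project to $\mu_2$. These include all the stated products.

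Let $\lambda=\int\delta_x\times\lambda_x\,d\mu_2(x)$ be any measure of maximal entropy, and let $\gamma\in\Gamma(X)$. By \eqref{lift}, the map $(x,y)\mapsto(\gamma x,\sigma^{c(x,\gamma x)}y)$ is a rearrangement of $Z_M(Y)$. By Theorem \ref{lr} it preserves $\lambda$. Since $\gamma$ preserves $\mu_2$, uniqueness of disintegration gives
$$\lambda_{\gamma x}=\sigma^{c(x,\gamma x)}_*\lambda_x\qquad\text{for almost every }x.$$
Apply Lemma \ref{key} to $f(x)=\lambda_x$, where $W$ is the space of probability measures on $Y$ with the weak$^*$ topology. We conclude that $\lambda_x$ is almost surely equal to one invariant measure $\nu$.
\end{proof}

\section{Completely positive entropy}\label{cpe}

\begin{theorem}\label{tail}
If $\nu$ is an ergodic invariant measure on $Y$, then $\mu_2\times\nu$ has trivial tail as a measure on $Z_M(Y)$.
\end{theorem}

\begin{proof}
Let $C$ be a tail set, with sections $C_x=\{y:(x,y)\in C\}$. By \eqref{lift}, $C_{x'}=\sigma^{c(x,x')}C_x$ whenever $x\sim x'$. Apply Lemma \ref{key} to $f(x)=1_{C_x}$, where $W=L^2(\nu)$ and $v\cdot\phi=\phi\circ\sigma^{-v}$. Up to null sets, almost all the sections equal one shift invariant set. That set has measure $0$ or $1$, and so does $C$.
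\end{proof}

We recall the proof of a well known consequence.

\begin{lemma}\label{k}
An invariant measure with trivial tail on a $\Z^d$ subshift is mixing and has completely positive entropy.
\end{lemma}

\begin{proof}
Let $\mathcal G_n$ be generated by the coordinates outside $B_n$. By reverse martingale convergence, conditional probabilities given $\mathcal G_n$ converge in $L^1$ to unconditional ones. This gives mixing.

Let $h_n(P)$ be the entropy of a finite partition $P$ under the subgroup $n\Z^d$. If $P$ depends on $B_r$, then $H(P)\ge h_n(P)\ge H(P\mid\mathcal G_{n-r-1})\to H(P)$. We also have $|h_n(P)-h_n(P')|\le H(P|P')+H(P'|P)$ for all $n$. So $h_n(P)\to H(P)$ for every finite $P$. Since $h_n(P)\le n^dh_1(P)$, every nontrivial $P$ has $h_1(P)>0$.
\end{proof}

\section{Not Bernoulli}\label{notb}

Let $S$ be a probability preserving action of $\Z^d$, with $d\ge2$. Let $\Lambda=\{v\in\Z^d:v_2=0\}$ and $F_N=\Lambda\cap[0,N)^d$. For a finite partition $P$ put
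$$P^{F_N}=\bigvee_{v\in F_N}S^{-v}P,\qquad h_\Lambda(P)=\lim_{N\to\infty}\frac{H(P^{F_N})}{|F_N|},\qquad P_n=S^{-ne_2}P.$$

\begin{definition}
The {\bf persistent information} of $P$ is
$$J(P)=\limsup_{n\to\infty}\big(2h_\Lambda(P)-h_\Lambda(P\vee P_n)\big).$$
The persistent information $J(S)$ of the action is the supremum of $J(P)$ over all finite partitions.
\end{definition}

The quantity in parentheses is the limit in $N$ of the mutual information $I(P^{F_N};P_n^{F_N})$ divided by $|F_N|$. By its definition, $J(S)$ is an isomorphism invariant and does not increase on passing to a factor. The idea of recovering the entropy of a scenery from mutual information appears in Austin's work on random walks in random sceneries \cite{austin}, where the invariant is quite different.

\begin{lemma}\label{gen}
If $P^{(r)}$ is an increasing sequence of finite partitions that generates the $\sigma$-algebra, then $J(S)=\sup_rJ(P^{(r)})$. Every Bernoulli shift has $J=0$.
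\end{lemma}

\begin{proof}
For finite partitions we have $I(\alpha;\beta)\le I(\alpha';\beta')+H(\alpha|\alpha')+H(\beta|\beta')$. We also have $H(P^{F_N}\mid(P')^{F_N})\le|F_N|H(P|P')$. Together these give
$$J(P)\le J(P')+2H(P|P').$$
The first claim follows because $H(P|P^{(r)})\to0$. In a Bernoulli shift, choose each $P^{(r)}$ to depend on finitely many coordinates. For $P=P^{(r)}$ and $n$ large, $P^{F_N}$ and $P_n^{F_N}$ are independent for every $N$. So $J(P^{(r)})=0$.
\end{proof}

\begin{theorem}\label{J}
The system $(Z_M(Y_*),\mu_2\times\nu_*)$ has $J=M$.
\end{theorem}

\begin{proof}
Write points as $(x,y)$ with $y=(q,b)$. Fix $r\ge M+2$. Let $P$ be the partition according to $(x|_{B_r},y|_{B_r})$, and let $\bar P$ be the partition according to $x|_{B_r}$. We show that for every $n\ge0$
\begin{equation}\label{rows}
h_\Lambda(P\vee P_n)=h_\Lambda(\bar P\vee\bar P_n)+M.
\end{equation}
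The case $n=0$ reads $h_\Lambda(P)=h_\Lambda(\bar P)+M$. So \eqref{rows} gives $J(P)=J(\bar P)+M$. Since $(X,\mu_2)$ is Bernoulli, $J(\bar P)=0$. The partitions $P$ increase and generate as $r\to\infty$, so the theorem then follows from Lemma \ref{gen}.

Fix $n$. Implied constants below may depend on $M$, $r$ and $n$. Let
$$\alpha_N=(P\vee P_n)^{F_N},\qquad \beta_N=(\bar P\vee\bar P_n)^{F_N},\qquad V_N=\{0,\dots,N-1\}\times\{0,n\}.$$
Then $\alpha_N$ records $\beta_N$ together with the pattern of $y$ in each window $\Phi_x(v)+B_r$, for $v\in V_N$. Let $\zeta_N$ record $\Phi_x(0,n)$ and $q|_{B_L}$, where $L=2(M+2)(N+n)+2r$. By Lemma \ref{Q}, $H(\zeta_N)=O(\log N)$.

The partition $\beta_N$ determines the increments of $\Phi_x$ along both rows of $V_N$. So $\beta_N\vee\zeta_N$ determines the positions of all the windows. It also determines $q$ in the windows, and the functions $\omega$ and $\theta$ of \eqref{wire} there. Let $I_N\subset\Z$ be the image under $\omega$ of the union of the windows.

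By \eqref{wire}, once $\beta_N\vee\zeta_N$ is given, knowing $\alpha_N$ is equivalent to knowing $b_0|_{I_N}$. The bits of $b_0$ are independent and fair, and they are independent of $(x,q)$. Hence $H(\alpha_N\mid\beta_N\vee\zeta_N)=\E|I_N|$, and
\begin{equation}\label{count}
H(\alpha_N)=H(\beta_N)+\E|I_N|+O(\log N).
\end{equation}

It remains to estimate $|I_N|$. Let $\Delta_N=\max_{0\le i<N}|\Phi_x(i,0)-(Mi,0)|$. We have $\Delta_N\le2N$, so Lemma \ref{flat} and bounded convergence give $\E\Delta_N=o(N)$. Recall that $\omega(i,0)=i$ and $|\omega(p)-\omega(p')|\le2|p-p'|$. Every point of every window is within $\Delta_N+O(1)$ of some $(Mi,0)$ with $0\le i<N$. So
$$|I_N|\le MN+4\Delta_N+O(1).$$
In the other direction, the window at $\Phi_x(i,0)$ contributes every integer within $r$ of $\omega(\Phi_x(i,0))$. For consecutive $i$ these centers differ by at most $2(M+2)\le2r$. So $I_N$ contains every integer between $0$ and $\omega(\Phi_x(N-1,0))$, and
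$$|I_N|\ge M(N-1)-2\Delta_N.$$
Thus $\E|I_N|=MN+o(N)$. Dividing \eqref{count} by $N$ proves \eqref{rows}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $d=2$. Take $Z_M=Z_M(Y_*)$ and $\rho_M=\mu_2\times\nu_*$. By Theorems \ref{ue} and \ref{mme}, $\rho_M$ is the only measure of maximal entropy, and $h(Z_M)=h(X)>0$ for every $M$. The measure has full support because $\mu$ and $\nu_*$ do. By Theorem \ref{ue}, $\nu_*$ is ergodic. So Theorem \ref{tail} and Lemma \ref{k} give (2) and show that $\rho_M$ is mixing. A subshift with a fully supported mixing measure is topologically mixing, which completes (1). Statements (3) and (4) follow from Lemma \ref{gen} and Theorem \ref{J}.

Now let $d>2$. Define $Z_M$ by requiring each plane $\Z^2\times\{u\}$, for $u\in\Z^{d-2}$, to carry a point of $Z_M(Y_*)$. There are no rules between planes. This subshift has finite type and entropy $h(X)$. By subadditivity, the entropy of an invariant measure is at most the $\Z^2$ entropy of its marginal on one plane. So a measure of maximal entropy has marginal $\mu_2\times\nu_*$ on every plane. By Theorem \ref{lr} and Lemma \ref{product}, it is the product $\rho_M$ of these marginals, and it has trivial tail. This product has full support, and (1) and (2) follow as before.

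Finally, let $P$ be the partition of $Z_M$ according to the symbols in $B_r$, and let $P'$ be the corresponding partition in dimension two. The partition $(P\vee P_n)^{F_N}$ is a join of $(N+2r)^{d-2}$ independent copies of its planar counterpart. Hence $h_\Lambda(P\vee P_n)=h_\Lambda(P'\vee P'_n)$ for all $n\ge0$, and $J(P)=J(P')$. By Lemma \ref{gen}, $(Z_M,\rho_M)$ again has $J=M$. This proves (3) and (4).
\end{proof}

\end{document}
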